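\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newproof{pkey}{Proof of Theorem \ref{key}}
\newproof{pex}{Proof of Theorem \ref{example}}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BX}{{\mathcal B}(X)}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\la}{{\mathsf a}}
\newcommand{\lb}{{\mathsf b}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{tr}

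\begin{document}

\title{Invariant subspaces for operator semigroups with nilpotent commutators of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that all commutators $ST-TS$ in a multiplicative semigroup $\cS$ of operators on a complex Banach space are nilpotent and of finite rank, with no bound on the ranks. We prove that they generate a nil ideal of the algebra spanned by $\cS$. Hence $\cS$ is commutative or has a non-trivial hyperinvariant subspace. It follows that a semigroup of polynomially compact operators with finite-rank commutators is triangularizable if and only if its commutators are nilpotent. This extends the theorems of Drnov\v{s}ek on commutators of rank at most one. We also show that the analogue for compact commutators is false: there is an irreducible non-commutative semigroup on a Hilbert space whose commutators are all compact and quasinilpotent.
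\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is a complex Banach space with $\dim X\ge 2$, and $\BX$ is the algebra of bounded linear operators on it. Subspaces of $X$ are understood to be closed. We write $[S,T]=ST-TS$, we denote the spectral radius by $\rho$, and $\tr F$ stands for the trace of a finite-rank operator $F$. A family of operators is {\it irreducible} if $\{0\}$ and $X$ are its only common invariant subspaces. It is {\it triangularizable} if some maximal chain of subspaces of $X$ consists of invariant ones. A subspace is {\it hyperinvariant} for a family if it is invariant under both the family and its commutant.

For a multiplicative semigroup $\cS\subseteq\BX$, let $\cA(\cS)$ be the linear span of $\cS\cup\{I\}$. The {\it commutators of $\cS$} are the operators $[S,T]$ with $S,T\in\cS$, and $\cC(\cS)$ is the two-sided ideal of $\cA(\cS)$ that they generate. No closures are taken here. An algebra is {\it nil} if each of its members is nilpotent. By considering powers, one sees that an algebra of finite-rank operators is nil precisely when the trace vanishes on it.

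If $\cN\subset\cM$ are invariant subspaces of a family, the operators induced on $\cM/\cN$ are called its {\it quotients}. Triangularizability is usually obtained through the following principle \cite{RR97,RR00}.

\begin{lemma}[Triangularization Lemma]
Suppose that a property of families of operators passes to quotients, and that no family with this property on a space of dimension at least $2$ is irreducible. Then all families with this property are triangularizable.
\label{TL}
\end{lemma}

Laffey \cite{La78} triangularized matrix semigroups whose commutators have rank at most one. His theorem was carried over to Schatten class operators in \cite{RR97}, to algebraic operators in \cite{CD98}, and to compact operators in \cite[Theorem 9.2.10]{RR00}. Arbitrary operators were treated by Drnov\v{s}ek \cite[Theorems 1.7 and 2.1, Corollary 2.2]{Dr09}, who built on \cite{Dr00}.

\begin{theorem}
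Let every commutator of a semigroup $\cS\subseteq\BX$ have rank at most $1$, and let $A,B,C\in\cS$. Then $[A,B]^2=0$ and $\tr(C[A,B])=0$. If $\cS$ is not commutative, then it has a non-trivial invariant subspace.
\label{rankone}
\end{theorem}

The main result of \cite{Dr09} deduces from this that $\cS$ is triangularizable when its members have a property $\cR$, recalled in Section 2, of which polynomial compactness is an example.

The bound $1$ cannot simply be raised. As Jafarian, Popov, Radjabalipour and Radjavi \cite{JPRR} point out, the matrix units on $\ell^2$ together with $0$ form an irreducible semigroup with commutators of rank at most $2$. For that bound they obtain an invariant subspace when the semigroup is closed, is stable under multiplication by positive scalars, contains a non-zero compact operator, and has no non-zero member of rank less than $4$.

The semigroup of matrix units has commutators that are not nilpotent, whereas in Theorem \ref{rankone} nilpotency is automatic. Guralnick \cite{Gu80} showed that for matrices nilpotency is all that matters (see also \cite{RR00}).

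\begin{theorem}
A semigroup of complex matrices whose commutators are all nilpotent is triangularizable.
\label{Guralnick}
\end{theorem}

Radjavi, Rosenthal and Shulman \cite{RRS} extended this to semigroups of compact operators with quasinilpotent commutators. There the compactness assumption is made on members of the semigroup, while Theorem \ref{rankone} restricts only the commutators.

In Section 2 we prove a common generalization of Theorems \ref{rankone} and \ref{Guralnick}. The members of $\cS$ are arbitrary, and the commutators are nilpotent of arbitrary finite rank. The resulting condition for triangularizability is necessary as well as sufficient. In view of \cite{RRS} one might expect compact quasinilpotent commutators to suffice, but in Section 3 we show that they do not.

We shall use Theorem \ref{Guralnick} in the following form.

\begin{lemma}
Let $\cS\subseteq\BX$ be a semigroup with nilpotent commutators, and let $\pi$ be a homomorphism of $\cA(\cS)$ into a finite-dimensional complex algebra. Then $\pi(E)=0$ for every idempotent $E\in\cC(\cS)$.
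\label{finite}
\end{lemma}

\begin{proof}
Represent the target algebra faithfully by matrices. By Theorem \ref{Guralnick} we may take $\pi(\cS)$ to be upper triangular. Then $\pi(\cC(\cS))$ is strictly upper triangular, so its only idempotent is $0$. \qed
\end{proof}

We also need a standard fact about idempotents of minimal rank.

\begin{lemma}
Let $\cA$ be a unital subalgebra of $\BX$, and let $\cJ$ be an ideal of $\cA$ that consists of finite-rank operators and is not nil. Then $\cJ$ contains an idempotent $E\neq0$ such that $E\cA E=\CC E\oplus\cN$, where $\cN$ is the (nilpotent) radical of $E\cA E$. The functional $\psi(P)=\tr(EP)/\rank E$ satisfies
$$ EPE-\psi(P)E\in\cN \quad\text{and}\quad \psi(PEQ)=\psi(P)\psi(Q) \qquad (P,Q\in\cA). $$
\label{idem}
\end{lemma}

\begin{proof}
The Riesz projection of a finite-rank operator $F$ at a non-zero eigenvalue is a polynomial in $F$ without constant term. So $\cJ$ contains non-zero idempotents; let $E$ be one of least rank. The finite-dimensional algebra $E\cA E\subseteq\cJ$ has no idempotents other than $0$ and $E$. Since idempotents lift modulo the radical, Wedderburn's theorem gives $E\cA E/\cN\cong\CC$. Both formulas follow because the trace vanishes on $\cN$. \qed
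\end{proof}

\section{Results}

Our positive results all rest on the next theorem.

\begin{theorem}
Let $\cS\subseteq\BX$ be a semigroup whose commutators are nilpotent and of finite rank. Then the ideal $\cC(\cS)$ is nil. In particular, $\tr(C[A,B])=0$ for all $A,B,C\in\cS\cup\{I\}$.
\label{key}
\end{theorem}

We first treat finite-rank perturbations of the powers of a single operator. The argument starts from the idea behind Kronecker's theorem, that a Hankel matrix of finite rank comes from a linearly recurrent sequence.

\begin{lemma}
Let $\cS$ be as in Theorem \ref{key}, let $T\in\cS$, and put $U=T^2$. Suppose that $Z_1,\dots,Z_m\in\cS$ and that $F_i=Z_i-U^{k_i}$ has finite rank for some positive integers $k_i$. If $\cS_0$ is the semigroup generated by $U,Z_1,\dots,Z_m$, then $\cC(\cS_0)$ is nil.
\label{ray}
\end{lemma}

\begin{proof}
Put $\cA=\cA(\cS_0)$. By a {\it difference} we mean a finite-rank operator of the form $Z-U^k$ with $Z\in\cS_0$ and $k\ge1$. Every $Z\in\cS_0$ occurs in some difference. Let $\cJ$ be the linear span of the differences. If $Z-U^k$ and $Z'-U^{k'}$ are differences, then
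$$ Z'(Z-U^k)=(Z'Z-U^{k+k'})-(Z'U^k-U^{k+k'})\in\cJ . $$
In the same way $(Z-U^k)Z'$ and $[Z,Z']$ lie in $\cJ$. Thus $\cJ$ is an ideal of $\cA$ containing $\cC(\cS_0)$.

Let $\cD$ be the space of all complex sequences $(s_a)_{a\ge0}$, regarded as a $\CC[x]$-module by $(xs)_a=s_{a+1}$. Let $\bar\cD$ be its quotient by the torsion submodule. Tensor products below are over $\CC$. We identify $s\otimes t\in\cD\otimes\cD$ with the double sequence $(s_at_b)_{a,b\ge0}$. Both $\cD\otimes\cD$ and $\bar\cD\otimes\bar\cD$ are $\CC[x,y]$-modules, with $x$ shifting the first factor and $y$ the second. A finitely generated submodule $\cD_1$ of $\bar\cD$ is torsion-free, hence free, and then $\cD_1\otimes\cD_1$ is free over $\CC[x,y]$. Therefore every finite subset of $\bar\cD\otimes\bar\cD$ lies in a free submodule. In particular, $\bar\cD\otimes\bar\cD$ is torsion-free.

For finite-rank operators $F$ and $G$, the double sequence $\big(\tr(FU^aGU^b)\big)_{a,b\ge0}$ belongs to $\cD\otimes\cD$, since it is an elementary tensor when $F$ and $G$ have rank one. Let $\lambda(F,G)$ be its image in $\bar\cD\otimes\bar\cD$. The map $\lambda$ is bilinear, and
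\begin{equation}
\begin{split}
\lambda(FU,G)&=\lambda(F,UG)=x\,\lambda(F,G),\\
\lambda(UF,G)&=\lambda(F,GU)=y\,\lambda(F,G).
\end{split}
\label{shift}
\end{equation}

\medskip\noindent{\it Step 1: $\lambda(F,F)=0$ for every difference $F=Z-U^k$.}
For $b\ge0$ and $c\ge1$ the operator $[ZU^b,T^c]=(FT^c-T^cF)U^b$ is nilpotent. Taking the trace of its square, we get
$$ 2\tr\big((FT^{2b+c})^2\big)-2\tr(FU^{b+c}FU^b)=0 . $$
Thus $\tr(FU^aFU^b)=\tr\big((FT^{a+b})^2\big)$ for $a>b$. The same holds for $a<b$ by symmetry, and trivially for $a=b$. So this double sequence depends only on $a+b$. Hence $(x-y)\lambda(F,F)=0$, and $\lambda(F,F)=0$.

\medskip\noindent{\it Step 2: $\lambda$ vanishes on $\cJ\times\cJ$.}
Let $F=Z-U^k$ and $F'=Z'-U^{k'}$ be differences, and put $G=FU^{k'}$, $G'=U^kF'$ and $H_c=FU^cF'$. For each $c\ge1$,
$$ ZU^cZ'-U^{k+c+k'}=GU^c+U^cG'+H_c $$
is a difference. Step 1 and (\ref{shift}) give
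\begin{align*}
-x^{2c}\lambda(G,G')={}&y^{2c}\lambda(G',G)+x^cy^c\big(\lambda(G,G)+\lambda(G',G')\big)\\
&+x^c\big(\lambda(G,H_c)+\lambda(H_c,G')\big)\\
&+y^c\big(\lambda(G',H_c)+\lambda(H_c,G)\big)+\lambda(H_c,H_c).
\end{align*}
All the $H_c$ lie in the finite-dimensional space $F\BX F'$. So the values of $\lambda$ in this formula lie in a finite-dimensional space independent of $c$. Choose a basis of a free submodule containing that space. The coordinates of these values are then polynomials of degree at most some $d$ independent of $c$. Each coordinate of the right-hand side has degree at most $c+d$ in $x$, while a non-zero coordinate of the left-hand side has degree at least $2c$ in $x$. Taking $c>d$, we obtain $0=\lambda(G,G')=x^{k+k'}\lambda(F,F')$. Hence $\lambda(F,F')=0$.

\medskip\noindent{\it Step 3: a finite-dimensional representation.}
Suppose that $\cC(\cS_0)$ is not nil, and take $E\in\cC(\cS_0)$ and $\psi$ from Lemma \ref{idem}. For $P,Q\in\cA$ the operator $F=QEP$ belongs to $\cJ$, and
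$$ \tr(FU^aFU^b)=(\rank E)\,\psi(PU^aQ)\,\psi(PU^bQ). $$
By Step 2, the image in $\bar\cD$ of the sequence $(\psi(PU^aQ))_a$ has zero tensor square, so it is zero. Thus there is a non-zero polynomial $f$, depending on $P$ and $Q$, with
\begin{equation}
\psi(PU^af(U)Q)=0\qquad(a\ge0).
\label{rec}
\end{equation}

The unital algebra $\cA$ is generated by $U,F_1,\dots,F_m$, so
$$ \cA=\CC[U]+\sum_i\lin\big(\cA F_i\,\CC[U]\big)=\CC[U]+\sum_i\lin\big(\CC[U]\,F_i\cA\big). $$
The spaces $E\cA F_i$ and $F_i\cA E$ are finite-dimensional. Hence there are finitely many $P_s,Q_t\in\cA$ with $E\cA=\sum_sP_s\CC[U]$ and $\cA E=\sum_t\CC[U]Q_t$. Choose one non-zero $f$ satisfying (\ref{rec}) for all pairs $(P_s,Q_t)$, and consider the left ideal
$$ \cL=\{Q\in\cA:\ \psi(PQ)=0\ \text{ for all }P\in\cA\}. $$
Since $\psi(P)=\psi(EP)=\psi(PE)$, it contains every $f(U)Q_t$ as well as $\cA(I-E)$. So $\cA/\cL$ is spanned by the cosets of the operators $U^aQ_t$ with $a<\deg f$. Left multiplication on $\cA/\cL$ is therefore a finite-dimensional representation of $\cA$. It does not annihilate $E$, because $\psi(E)=1$ shows that $E\notin\cL$. This contradicts Lemma \ref{finite}. \qed
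\end{proof}

\begin{pkey}
We may adjoin $I$ to $\cS$. It is enough to prove that $K=A_3[A_1,A_2]$ is nilpotent for all $A_1,A_2,A_3\in\cS$, for then the trace vanishes on $\cC(\cS)$. Suppose that some such $K$ is not nilpotent. We may assume that $\cS$ is generated by $A_1,A_2,A_3$. Put $\cA=\cA(\cS)$.

Let $\Gamma=\ZZ^3/\ZZ(2,2,2)$. The {\it degree} of a word in $A_1,A_2,A_3$ is the class in $\Gamma$ of the triple counting the occurrences of the three letters. Let $\cA_\gamma$ be the span of the operators given by words of degree $\gamma$, the empty word giving $I$. Then $\cA_\gamma\cA_\delta\subseteq\cA_{\gamma+\delta}$ and $\cA=\sum_\gamma\cA_\gamma$, although the sum need not be direct.

Let $\cS_0$ be the semigroup given by the non-empty words of degree $0$, so that $\cA_0=\cA(\cS_0)$. As $\cS$ is commutative modulo finite-rank operators, each member of $\cS_0$ is a finite-rank perturbation of a positive power of $(A_1A_2A_3)^2$. An element of $\cC(\cS_0)$ involves only finitely many members of $\cS_0$. Hence $\cC(\cS_0)$ is nil by Lemma \ref{ray}.

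The ideal $\cC(\cS)\cap\lin\cS_0$ of $\cA_0$ contains $K^2$, so it is not nil. Apply Lemma \ref{idem} to this ideal of $\cA_0$ to get $E$, $\cN$ and $\psi$. Since $\cC(\cS_0)$ is a nil ideal of $\cA_0$, the functional $\psi$ vanishes on it. For $P,Q\in\cA_0$ we thus have
$$ \psi(PQ)-\psi(P)\psi(Q)=\psi(EPQ)-\psi(PEQ)=\psi([E,P]Q)=0 . $$
So $\psi$ is multiplicative, and it vanishes on every nilpotent member of $\cA_0$. The commutator of two words of opposite degrees is such a member. By linearity,
\begin{equation}
\psi(PQ)=\psi(QP)\qquad(P\in\cA_\gamma,\ Q\in\cA_{-\gamma}).
\label{rot}
\end{equation}

Let $\cB=E\cA E$, a finite-dimensional algebra with unit $E$, and let $\cB_\gamma=E\cA_\gamma E\subseteq\cA_\gamma$. We claim that each $\cB_\gamma$ contains an element $G_\gamma$ that is invertible in $\cB$, with inverse in $\cB_{-\gamma}$. The degrees with this property form a subgroup of $\Gamma$, so we need only consider the degree $\gamma_i$ of the letter $A_i$. Because $E\in\lin\cS_0$ and $\psi(E)=1$, the functional $\psi$ is non-zero on some non-empty word of degree $0$. This word contains the letter $A_i$. Rotating it by means of (\ref{rot}), we find $W\in\cA_{-\gamma_i}$ with $\psi(WA_i)\ne0$. Then
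$$ \psi(EA_iE\cdot EWE)=\psi(A_iEW)=\psi(WA_iE)=\psi(WA_i)\neq0 . $$
Thus $EA_iE\cdot EWE$ is invertible in $\cB_0=\CC E\oplus\cN$. So $EA_iE$ has a right inverse in $\cB_{-\gamma_i}$, which is two-sided as $\dim\cB<\infty$. The claim follows.

Now $\cB_\gamma=\cB_0G_\gamma=G_\gamma\cB_0$. Conjugation by $G_\gamma$ is an automorphism of $\cB_0$, so it preserves the radical $\cN$. It follows that
$$ \cI=\sum_\gamma\cN G_\gamma=\lin(\cN\cB)=\lin(\cB\cN) $$
is a nilpotent ideal of $\cB$. Let $P\in\cA_\gamma$, $Q\in\cA_\delta$ and $D=EP(I-E)QE$. Then $DG_{\gamma+\delta}^{-1}\in\cB_0$. By (\ref{rot}) and multiplicativity,
$$ \psi(DG_{\gamma+\delta}^{-1})=\psi(I-E)\,\psi(QEG_{\gamma+\delta}^{-1}EP)=0 . $$
Hence $D\in\cN G_{\gamma+\delta}\subseteq\cI$. This shows that $P\mapsto EPE+\cI$ is a homomorphism of $\cA$ into the finite-dimensional algebra $\cB/\cI$. It does not annihilate the idempotent $E\in\cC(\cS)$, since $\cI$ is nilpotent. This contradicts Lemma \ref{finite}. \qed
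\end{pkey}

\begin{corollary}
A non-commutative semigroup $\cS\subseteq\BX$ whose commutators are nilpotent and of finite rank has a non-trivial hyperinvariant subspace.
\label{hyper}
\end{corollary}

\begin{proof}
Let $\cA$ be the algebra generated by $\cS$ and its commutant $\cS'$. The products $CD$ with $C\in\cC(\cS)$ and $D\in\cS'$ span a non-zero ideal $\cJ$ of $\cA$ consisting of finite-rank operators. Each such product is nilpotent by Theorem \ref{key}, because its factors commute. So the trace vanishes on $\cJ$, and $\cJ$ is nil.

Take a non-zero $K\in\cJ$ of least rank. For $P\in\cA$ the nilpotent operator $KP$ maps $KX$ onto a proper subspace of $KX$. Thus $\rank(KPK)<\rank K$, and so $KPK=0$. The closed span of $\cA KX$ is therefore a non-zero $\cA$-invariant subspace of $\ker K\neq X$. \qed
\end{proof}

Commutative semigroups may be irreducible, so triangularizability requires an assumption that covers them. Following \cite{Dr00,Dr09}, let $\cR$ denote any property of operators satisfying these two conditions:

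(a) it passes to quotients;

(b) on a space of dimension at least $2$, no commutative semigroup of operators with this property is irreducible.

\medskip
We can now state our main result.

\begin{theorem}
Let $\cS\subseteq\BX$ be a semigroup of operators with the property $\cR$ whose commutators have finite rank. Then $\cS$ is triangularizable if and only if all its commutators are nilpotent.
\label{triang}
\end{theorem}

\begin{proof}
Suppose that the commutators are nilpotent. All the hypotheses pass to quotients. On a space of dimension at least $2$ they yield a non-trivial invariant subspace, by (b) in the commutative case and by Corollary \ref{hyper} otherwise. So Lemma \ref{TL} applies.

Conversely, Ringrose's theorem \cite{Ri62} says that each non-zero eigenvalue of a compact operator is the scalar induced by it on some one-dimensional gap of any given triangularizing chain. If a chain triangularizes $\cS$, then $[S,T]$ induces $0$ on all its gaps. Hence the finite-rank operator $[S,T]$ is nilpotent. \qed
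\end{proof}

By Lomonosov's theorem \cite{Lo73}, polynomial compactness is a property $\cR$; see \cite{Dr09}. Here $T$ is {\it polynomially compact} if $f(T)$ is compact for some polynomial $f\ne0$.

\begin{corollary}
A semigroup of polynomially compact operators with commutators of finite rank is triangularizable if and only if its commutators are nilpotent.
\end{corollary}

When all commutators have rank at most $1$, their squares vanish by the first assertion of Theorem \ref{rankone}. So Theorems 2.1 and 2.3 and Corollaries 2.2 and 2.4 of \cite{Dr09} are special cases of the results above.

\section{Compact commutators}

A finite-rank operator is nilpotent exactly when it is quasinilpotent. It is thus natural to ask whether Corollary \ref{hyper} holds for compact quasinilpotent commutators. The answer is negative, even for invariant subspaces.

\begin{theorem}
On a separable infinite-dimensional Hilbert space there are contractions $A$ and $B$ such that

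{\rm (i)} $AB\neq BA$, and $\{A,B\}$ is irreducible;

{\rm (ii)} $A-B$ is compact;

{\rm (iii)} the difference of any two words in $A$ and $B$ of the same length $n\ge2$ is quasinilpotent.

\noindent In particular, $A$ and $B$ generate an irreducible non-commutative semigroup whose commutators are all compact and quasinilpotent.
\label{example}
\end{theorem}

We start from a pair of scalars and enlarge it repeatedly. Each enlargement shrinks the spectrum of one difference of words, while $A-B$ keeps a non-zero eigenvalue. The added pieces are weighted shifts governed by a string of letters; shifts of this kind were used for a different purpose by Guinand \cite{Gui82}.

For a pair of operators $\bT=(T_\la,T_\lb)$ and a word $w=w_1\dots w_n$ in the letters $\la,\lb$, put $w(\bT)=T_{w_n}\cdots T_{w_1}$. A {\it binomial of length $n$} is a formal difference $p=w-w'$ of distinct words of length $n$, and $p(\bT)=w(\bT)-w'(\bT)$. Binomials $p$ and $q$ are {\it equivalent} if they have the same length and $\rho(p(\bT))=\rho(q(\bT))$ for every pair $\bT$ of matrices.

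A {\it mask} is a string in the symbols $\la,\lb,*$. A word {\it matches} a mask of the same length if they agree at all places where the mask is not $*$. A mask is {\it neutral} for $z-z'$ if it is matched by both of $z,z'$ or by neither. For a binomial $p=w-w'$, fix a place $i$ with $w_i\ne w_i'$. A {\it $p$-block} is a mask obtained from $w$ or from $w'$ by keeping the $i$-th letter and at most two others, and replacing the rest by $*$. Exactly one of $w,w'$ matches any given $p$-block.

\begin{lemma}
Let $p$ be a binomial of length $n$, and let $M\ge n$. There are an infinite concatenation of $p$-blocks, with symbols $\mu_1,\mu_2,\dots$, and a positive integer $N$ with the following property. Let $q$ be a binomial of length $m\le M$, and let $0\le s<m$. Suppose that either $q$ is not equivalent to $p$, or $q=p$ and $s\ne0$. Then $\mu_{t+1}\dots\mu_{t+m}$ is neutral for $q$ for some $t\equiv s\pmod m$ with $0\le t\le N-m$.
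\label{mask}
\end{lemma}

\begin{proof}
Write $p=w-w'$ and $q=z-z'$, and call the intervals $\{t+1,\dots,t+m\}$ with $t\equiv s\pmod m$ {\it windows}. There are finitely many pairs $(q,s)$. So it suffices to show, for one pair, that any finite concatenation of blocks can be extended to contain a neutral window. We use only windows beyond the part already built.

\medskip\noindent{\it Case (I): $m<n$.}
Append blocks in which only the $i$-th letter is kept. Any $n$ consecutive windows contain just $m$ letters in total. One of them therefore consists of stars, and both $z$ and $z'$ match it.

\medskip\noindent{\it Case (II): $m>n$.}
Any $n$ consecutive windows contain $m$ places congruent to $i$ modulo $n$, so one window contains two such places. They lie in different blocks, so all four choices of letters at these places are available. Some choice is matched by neither $z$ nor $z'$.

\medskip\noindent{\it Case (III): $m=n$.}
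Write $w=uv$ and $w'=u'v'$ with $u,u'$ of length $s$. A window consists of the last $n-s$ places of one block and the first $s$ places of the next. Suppose that one of the words $vu$, $vu'$, $v'u$, $v'u'$ differs from both $z$ and $z'$. Form the two blocks from the corresponding words, keeping a letter that disagrees with $z$ and a letter that disagrees with $z'$. The window is then neutral.

Otherwise these four words all lie in $\{z,z'\}$, which forces $u=u'$ or $v=v'$. Accordingly,
$$ p=uv-uv',\ \ q=\pm(vu-v'u) \qquad\text{or}\qquad p=uv-u'v,\ \ q=\pm(vu-vu'). $$
Since $\rho(PQ)=\rho(QP)$, the binomial $q$ is equivalent to $p$. By hypothesis, then, $q=p$ and $0<s<n$. But the first place where $z$ and $z'$ differ is obtained from the first place where $w$ and $w'$ differ by subtracting $s$ or by adding $n-s$. This contradicts $q=p$. \qed
\end{proof}

\begin{lemma}
Let $\bT$ be a pair of operators on a finite-dimensional Hilbert space $V$. Let $p$ be a binomial of length $n\ge2$, and suppose that $\rho(p(\bT))<\varepsilon^3/2$, where $0<\varepsilon\le1$. Given $\kappa>0$ and $M\ge n$, there are a finite-dimensional Hilbert space $W$ and a pair $\bT'$ on $V\oplus W$ of the form $T'_c=(T_c\oplus D_c)+E_c$, $c\in\{\la,\lb\}$, such that

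{\rm (i)} $\|D_c\|\le2^{-1/n}$, $\|D_\la-D_\lb\|\le\varepsilon$ and $\|E_c\|\le\kappa$;

{\rm (ii)} $\rho(p(\bT'))\le\kappa$;

{\rm (iii)} $\rho(q(\bT'))=\rho(q(\bT))$ for every binomial $q$ of length at most $M$ that is not equivalent to $p$.
\label{step}
\end{lemma}

\begin{proof}
Take $(\mu_j)$ and $N$ from Lemma \ref{mask}, and put $r=2^{-1/n}$ and $\eta=\varepsilon^3/2$. For a letter $c$, let $\theta_j(c)$ be $r$ if $\mu_j=*$, $\varepsilon r$ if $\mu_j=c$, and $0$ otherwise. For a binomial $q=z-z'$ of length $m$, put
$$ \omega_t(q)=\prod_{j=1}^m\theta_{t+j}(z_j)-\prod_{j=1}^m\theta_{t+j}(z'_j). $$
This number is zero if $\mu_{t+1}\dots\mu_{t+m}$ is neutral for $q$. By the definition of a $p$-block, the numbers $\pi_l=\omega_{(l-1)n}(p)$, $l\geq 1$, satisfy $|\pi_l|\ge\varepsilon^3r^n=\eta$.

Let $R=p(\bT)$, choose $\sigma$ with $\rho(R)<\sigma<\eta$, and set
$$ C=\exp\Big(\sum_{k\ge1}\frac{\|R^k\|}{k\sigma^k}\Big)<\infty,\qquad \delta_k=(\sigma/\eta)^{k/2}. $$
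Fix an integer $L\ge N$ with $(1+C)\sum_{k>L}\delta_k\le\kappa$. As in the construction of Weierstrass' primary factors, we truncate the series of $\log(I-\zeta R)$. This gives an entire function
$$ \Phi(\zeta)=\exp\Big(-\sum_{k=1}^L\frac{\zeta^kR^k}{k}\Big)=I-\zeta R-\sum_{k>L}\zeta^kH_k . $$
Since $\|\Phi(\zeta)\|\le C$ for $|\zeta|=1/\sigma$, Cauchy's estimates give $\|H_k\|\le C\sigma^k$. All values of $\Phi$ are invertible. Hence for some $K>L$ its Taylor polynomial $\Phi_K$ of order $K$ is invertible throughout the disc $|\zeta|\le1/\kappa$. Put $G_k=H_k/(\delta_k\pi_1\cdots\pi_k)$, so that $\|G_k\|\le C\delta_k$.

Form a directed graph with a base vertex $o$ and a loop at $o$. For each $k$ with $L<k\le K$ attach a {\it long cycle} of length $kn$, starting and ending at $o$; these cycles meet only at $o$. Place a copy of $V$ at each vertex, and let $W$ be the orthogonal sum of the copies away from $o$. For a letter $c$, label the loop by $T_c$, and label the $j$-th edge of the cycle of length $kn$ by
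$$ \delta_k\theta_1(c)I\ \ (j=1),\qquad \theta_j(c)I\ \ (1<j<kn),\qquad \theta_{kn}(c)G_k\ \ (j=kn). $$
Let $T'_c$ be the block matrix whose $(v',v)$ entry is the label of the edge from $v$ to $v'$, and is zero if there is no such edge. The edges avoiding $o$ give a direct sum $D_c$ of weighted shifts. The first and last edges of the long cycles give an operator $E_c$ of norm at most $\sum_k(\delta_k+\|G_k\|)\le\kappa$. This proves (i).

Let $q=z-z'$ have length $m\le M$. The {\it weight} of a walk of length $m$ is the product of its labels taken according to the letters of $z$, minus the same product for $z'$. The entries of $q(\bT')$ are sums of such weights. So $\tr\big(q(\bT')^h\big)$ is a sum over closed walks of length $hm$: each walk is cut into $h$ pieces of length $m$, and contributes the trace of the product of their weights.

Extend such a closed walk periodically. Unless it always stays at $o$, it enters a long cycle at some time $\tau$ and runs through all of it. For every $t\equiv-\tau\pmod m$ with $0\le t\le N-m$, the edges $t+1,\dots,t+m$ of that cycle then form one of the pieces. The weight of this piece has the factor $\omega_t(q)$.

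If $q$ is not equivalent to $p$, Lemma \ref{mask} shows that one of these factors is zero. Only the constant walk at $o$ contributes, and $\tr\big(q(\bT')^h\big)=\tr\big(q(\bT)^h\big)$ for all $h\ge1$. The two operators therefore have the same non-zero eigenvalues, which proves (iii).

If $q=p$, Lemma \ref{mask} shows that a walk can contribute only if it enters long cycles solely at times divisible by $n$. Call a vertex {\it marked} if its distance from $o$ is divisible by $n$; this includes $o$. The walks just described are exactly those which are at marked vertices at all times divisible by $n$. Hence $p(\bT')$ has the same traces of powers, and so the same non-zero eigenvalues, as its compression $Q$ to the copies of $V$ at the marked vertices.

Suppose that $\xi=\zeta Q\xi$ with $\xi\ne0$, and let $\xi_o$ be the component of $\xi$ at $o$. On the cycle of length $kn$, the component at distance $ln$ from $o$, where $1\le l<k$, equals $\zeta^l\delta_k\pi_1\cdots\pi_l\,\xi_o$. Thus $\xi_o\neq0$, and the equation at $o$ reads
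$$ \xi_o=\zeta R\xi_o+\sum_{k=L+1}^K\zeta^k\delta_k\pi_1\cdots\pi_kG_k\xi_o . $$
This says that $\Phi_K(\zeta)\xi_o=0$. So $|\zeta|>1/\kappa$, and (ii) follows. \qed
\end{proof}

\begin{pex}
List the binomials of length at least $2$ as $p_1,p_2,\dots$, each occurring infinitely often. Let $n_j$ be the length of $p_j$, and let $\nu_j(q)$ be the number of indices $l\le j$ with $p_l=q$. Put
$$ \varepsilon_j=\frac1{n_j+\nu_{j-1}(p_j)} . $$
The pairs $(p_j,\nu_{j-1}(p_j))$ are distinct, and there are finitely many binomials of each length. Hence $\varepsilon_j\to0$.

\medskip\noindent{\it Step 1: the finite stages.}
We construct pairs $\bT_j=(T_{j,\la},T_{j,\lb})$ on finite-dimensional Hilbert spaces $V_j$ such that $\|T_{j,c}\|<1$, $\rho(T_{j,\la}-T_{j,\lb})=1/5$, and
\begin{equation}
\rho(q(\bT_j))<\frac{1}{2(m+\nu_j(q))^3}\quad\text{for every binomial $q$ of length $m\ge2$.}
\label{ind}
\end{equation}
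Begin with $V_0=\CC$ and $\bT_0=(1/5,0)$. Here (\ref{ind}) holds because $5^{-m}<1/(2m^3)$ for $m\ge2$.

Given $\bT_{j-1}$, let $\beta<1$ be the largest of $\|T_{j-1,\la}\|$, $\|T_{j-1,\lb}\|$ and $2^{-1/n_j}$. Choose $\kappa$ with
$$ 0<\kappa<\min\Big\{2^{-j},\ 1-\beta,\ \frac1{2(n_j+j)^3}\Big\}. $$
Then choose $M\ge n_j$ such that $2(\beta+\kappa)^m<1/(2(m+j)^3)$ for all $m>M$. By (\ref{ind}) for $j-1$, Lemma \ref{step} applies to $\bT_{j-1}$, $p_j$ and $\varepsilon_j$. It gives a pair $\bT_j$ on $V_j=V_{j-1}\oplus W_j$, with summands $D_{j,c}$ on $W_j$, and $\|T_{j,c}\|\le\beta+\kappa<1$.

We check (\ref{ind}), noting that $\nu_j(q)\le j$. For $m>M$ it follows from the norm bound. For $q$ equivalent to $p_j$ it follows from part (ii) of the lemma. For all other $q$ both sides of (\ref{ind}) are unchanged, by part (iii). Part (iii) also applies to $\la-\lb$, which has length $1$, and so $\rho(T_{j,\la}-T_{j,\lb})=1/5$.

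\medskip\noindent{\it Step 2: the limit.}
On $H=V_0\oplus W_1\oplus W_2\oplus\cdots$ consider the contractions $T_{j,c}\oplus\bigoplus_{l>j}D_{l,c}$. The $j$-th differs from the preceding one by at most $2^{-j}$ in norm, so they converge to a contraction $T_c$. Put $\bT=(T_\la,T_\lb)$. For a binomial $q$ of length $m\geq 1$, telescoping gives $\|q(D_{l,\la},D_{l,\lb})\|\le m\varepsilon_l$. Consequently $q(\bT_j)\oplus0\to q(\bT)$ in norm, and $q(\bT)$ is compact. The spectral radius is continuous at every compact operator \cite{Ne51}. Hence $\rho(T_\la-T_\lb)=1/5$. For $m\ge2$ we have $\nu_j(q)\to\infty$, and (\ref{ind}) gives $\rho(q(\bT))=0$.

\medskip\noindent{\it Step 3: an irreducible quotient.}
Let $P$ be the Riesz projection of the compact operator $T_\la-T_\lb$ at an eigenvalue $\alpha\ne0$. It has finite rank and is a norm limit of polynomials in $T_\la-T_\lb$. So it preserves every invariant subspace of $\bT$. Among these subspaces choose $\cM$ for which $\dim P\cM$ is positive and minimal. Replacing $\cM$ by the invariant subspace generated by $P\cM$, we may assume that $P\cM$ generates $\cM$. Let $\cN$ be the closed span of all invariant subspaces contained in $\cM\cap\ker P$.

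If $\cL$ is invariant and $\cN\subseteq\cL\subseteq\cM$, then either $P\cL=\{0\}$ and $\cL=\cN$, or $P\cL=P\cM$ and $\cL=\cM$. So the contractions $A$ and $B$ induced by $T_\la$ and $T_\lb$ on the separable Hilbert space $\cM/\cN$ form an irreducible pair. Compactness and quasinilpotence pass to quotients, which gives (ii) and (iii).

The space $P\cM$ contains an eigenvector of $T_\la-T_\lb$ for $\alpha$, and this vector is not in $\cN$. Thus $A-B$ is not quasinilpotent. If $A$ and $B$ commuted, then
$$ (A-B)^2=(A^2-AB)+(B^2-BA) $$
would be a sum of commuting quasinilpotent operators, and hence quasinilpotent. Therefore $AB\ne BA$. Finally, $\cM/\cN$ is infinite-dimensional by Theorem \ref{Guralnick}. \qed
\end{pex}

The construction gives no control over the singular values of the commutators. We do not know whether Corollary \ref{hyper} extends to semigroups on a Hilbert space whose commutators are quasinilpotent and belong to a Schatten class $C_p$ with $p<\infty$.

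\end{document}
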